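\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\poly}{poly}

\title{Exponentially Faster Maximal Matching with Strongly Sublinear Space,\\ Unless Small Subgraphs Are Dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behnezhad, Hajiaghayi and Harris showed that maximal matching takes $O(\log\log\Delta)$ rounds in the Massively Parallel Computations (MPC) model when each machine has space close to $n$. With strongly sublinear space $n^\delta$, the best published bound is still $\widetilde O(\sqrt{\log\Delta})$. Whether the exponential speedup survives in this regime is a main open problem of the area.

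We show that it survives unless the graph has a small dense subgraph. Let $\lambda$ be the largest average degree of a subgraph on at most $n^{1-\delta/100}$ vertices. We find a maximal matching with $n^\delta$ space per machine in $(1+\log\lambda/\sqrt{\log n})\cdot\poly(\log\log n)$ rounds, whatever the degree or arboricity of the graph. The algorithm takes $O((\log\log n)^4)$ rounds on $G(n,p)$ for every $p$, and on adversarially chosen subgraphs of random graphs of polynomial degree. It combines a low-rank simulation of a fractional matching process with a very accurate rounding procedure that works in all graphs.

The worst case remains open: for arbitrary graphs our bound is $\widetilde O(\sqrt{\log n})$.
\end{abstract}

\section{Introduction}

The MPC model is the usual abstraction of systems such as MapReduce and Spark (Section~\ref{sec:mpc} defines it). Maximal matching has long been a test of how much faster this model is than the PRAM, where the classical algorithms take $O(\log n)$ steps. The answer depends on the space of a machine. The hardest case is \emph{strongly sublinear} space $n^\delta$, for a constant $\delta<1$, where a machine cannot even list the vertices.

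\paragraph{Known bounds.}
With space $n^{1+\Omega(1)}$, constantly many rounds suffice \cite{LMSV}. Building on the round compression of Czumaj et al.~\cite{CLM}, Behnezhad, Hajiaghayi and Harris \cite{BHH} obtained $O(\log\log\Delta)$ rounds with space $O(n)$, where $\Delta$ is the maximum degree. They obtained nearly the same bound with space $n/2^{\Omega(\sqrt{\log n})}$. Their algorithm sends the subgraph induced by a random vertex class to one machine. In general, a class of only $n^\delta$ vertices induces almost no edges, so the method does not extend to space $n^\delta$.

In that regime the best published bound is the $\widetilde O(\sqrt{\log\Delta})$ of Ghaffari and Uitto \cite{GU}; see also Onak \cite{Onak}. To our knowledge, $\poly(\log\log n)$ rounds have been achieved only for sparse graphs. One case is $\Delta\le2^{O(\sqrt{\log n})}$, where a distributed algorithm can be simulated directly \cite{BHH}. The other is small arboricity $\alpha$ \cite{BBD}, where Ghaffari, Grunau and Jin \cite{GGJ} give $O(\sqrt{\log\alpha}\log\log\alpha+\log\log n)$ rounds. Azarmehr et al.~\cite{ABGS} single out $\poly(\log\log n)$ rounds as a major open problem even for approximate matching, and prove that better non-adaptive local computation algorithms cannot deliver it. Mitrovi\'c, Pan and Sheu \cite{MPS} recently went below $\sqrt{\log n}$ rounds for several peeling problems, and they leave matching open.

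\paragraph{Our contribution.}
We remove the dependence on degree and arboricity. What remains is a dependence on the density of subgraphs that are polynomially smaller than the input. A graph can have polynomial arboricity while all such subgraphs are sparse, and random graphs are the basic example.

\subsection{Main Results}

Fix a constant $\delta\in(0,1)$. The \emph{small-set density} $\lambda$ of an $n$-vertex graph is the largest average degree of a subgraph on at most $n^{1-\delta/100}$ vertices, or $1$ if that is larger.

\begin{theorem}[main result]\label{thm:main}
There is a randomized MPC algorithm that, with high probability, computes a maximal matching of a graph with $n$ vertices, $m$ edges and small-set density $\lambda$ in
\[
O\Bigl((\log\log n)^4+\frac{\log\lambda}{\sqrt{\log n}}\cdot\log\log n\Bigr)
\]
rounds. It uses $O(n^\delta)$ space per machine, $O(m+n^{1+\delta})$ total space and polynomial local time. It does not need to know $\lambda$.
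\end{theorem}

Since $\lambda\le2\alpha$ and $\log\lambda/\sqrt{\log n}\le\sqrt{\log\lambda}$, Theorem~\ref{thm:main} is never worse than the bounds of \cite{GU,GGJ} by more than a $\poly(\log\log n)$ factor. It is exponentially better when $\alpha=n^{\Omega(1)}$ and $\lambda\le2^{O(\sqrt{\log n})}$.

Our second result holds in every graph. It rounds a fractional matching with small entries, and its error is almost polynomially small in the size of the entries.

\begin{theorem}[rounding]\label{thm:round}
Let $K$ be an integer with $2^{\log^{1/3}n}\le K\le n^{\delta/100}$, and let $y$ be a fractional matching with $y_e\le1/K$ for every edge $e$. In $O(\log\log n)$ rounds we can compute a random matching that covers each vertex $v$ with probability at least
\[
\sum_{e\ni v}y_e-O(2^{-T}),\qquad\text{where } T=\Theta\Bigl(\frac{\log K}{(\log\log n)^2}\Bigr).
\]
The space is $O(n^\delta)$ per machine and $O(Km+n^{1+\delta})$ in total.
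\end{theorem}

\paragraph{Other implications.}
The matched vertices of a maximal matching form a $2$-approximate minimum vertex cover, so Theorem~\ref{thm:main} applies to that problem too. The next two corollaries are proved in Section~\ref{sec:together}.

\begin{corollary}\label{cor:random}
With high probability, the algorithm of Theorem~\ref{thm:main} takes $O((\log\log n)^4)$ rounds on each of the following inputs:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item the random graph $G(n,p)$, for any $p$;
\item any subgraph, chosen adversarially after the graph is drawn, of a random graph whose edges appear independently with probabilities at most $n^{\delta/100-1}$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:regular}
In every $d$-regular graph with $d\ge2^{\sqrt{\log n}}$, we can find in $O(\log\log n)$ rounds with $O(n^\delta)$ space per machine a matching that misses an expected $d^{-\Omega(1/(\log\log n)^2)}$ fraction of the vertices.
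\end{corollary}

\paragraph{What remains open.}
We fall short of solving the problem for all graphs. If $\lambda=n^{\Omega(1)}$, Theorem~\ref{thm:main} gives only $\widetilde O(\sqrt{\log n})$ rounds. Small-set density matters for one step only, the computation of a nearly maximal \emph{fractional} matching (Lemma~\ref{lem:frac}). That step is what a solution for all graphs would have to replace.

\subsection{High Level Technical Overview}

As in \cite{BHH}, the goal is a fast procedure that lowers the maximum degree by a nearly polynomial factor. Distributed algorithms lower it by a constant factor per step. After $t$ steps only a $2^{-t}$ fraction of a vertex's edges are still relevant, and we do not know in advance which ones. Simulating $t$ steps therefore needs about $2^t$ sampled edges per vertex and a neighborhood of size $2^{t^2}$. This fits in a machine only for $t=O(\sqrt{\log n})$. We split the task into a fractional step and a rounding step, and avoid this blow-up in a different way in each.

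\paragraph{The fractional step.}
Let $P$ be the normalized adjacency matrix, and let $x$ record the unused capacity of each vertex. A natural process repeatedly adds weight proportional to $x_ux_v$ to each edge $uv$. All that a vertex needs from its neighbors is its entry of $Px$.

If small sets are sparse, random walks spread quickly, and $P$ is within polynomially small error of a matrix of rank $n^{O(\delta)}$. Each vertex can compute its row of a basis for this low-rank part. One machine can then run polynomially many steps of the process on a sample of the vertices, with no communication along edges.

The approximation is accurate only on average, so a small fraction of the vertices end up badly served. We repeat the process near those vertices. The low-rank approximation never needs recomputing, and its error is proportional to the norm of the vector it is applied to. Thus each repetition shrinks the bad set by a polynomial factor while using only $O(1)$ hops of communication, and many repetitions can be simulated together.

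\paragraph{The rounding step.}
Here the rare survivors come from our own random choices, so we can choose in advance where they will be. Each vertex draws a level, and level $t$ receives a $2^{-t}$ fraction of the vertices. Level $t$ matches most of its vertices internally. Its few leftover vertices then take partners from level $t+1$, which has not been touched yet. Every step works with a $1/\poly(T)$ fraction of the relevant level, so $T$ levels need only $O(T)$ sampled edges per vertex on average. The neighborhoods have size $2^{\widetilde O(T)}$ in place of $2^{T^2}$.

Errors could grow from level to level if different vertices saw different densities. We prevent this by making the weights exactly regular. Every vertex then sees almost the same random tree, and the analysis takes place on that tree.

\paragraph{Sources of the ideas.}
That small-set expansion forces low rank is due to Arora, Barak and Steurer \cite{ABS}. Finding the top eigenspace from sampled columns of a matrix power is standard in randomized linear algebra \cite{HMT}. The matching inside one level is a R\"odl nibble \cite{Rodl}; nibble-type algorithms for regular graphs in the distributed setting appear in \cite{KPSW}. The nested levels are modeled on iterative absorption in design theory \cite{BKLO}. The two auxiliary lemmas in Section~\ref{sec:tools} adapt the filtering of \cite{LMSV} and the degree reduction for sparse graphs of \cite{BEPS,BBD}.

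\section{Preliminaries}

\subsection{Notation}

Logarithms are in base $2$, constants may depend on $\delta$, and $n$ is sufficiently large. We put
\[
L=\log n,\qquad M=n^{\delta/100},\qquad D_0=\bigl\lceil2^{c_0\sqrt L}\bigr\rceil,
\]
where $c_0>0$ is a small constant. ``With high probability'' (w.h.p.) means with probability $1-n^{-c}$ for any desired constant $c$. All of these refer to the size $n$ of the original input, even when we work in a subgraph.

We write $e_G(X)$ for the number of edges of $G$ inside $X$. The \emph{density} of $G$ is $\max_Xe_G(X)/|X|$. Given a matching, a vertex is \emph{free} if it is unmatched, and the \emph{residual graph} is the graph induced by the free vertices.

A \emph{fractional matching} is a nonnegative vector $y$ on the edges whose \emph{load} $y(v)=\sum_{e\ni v}y_e$ is at most $1$ at each vertex. The \emph{slack} of $v$ is $x_v=1-y(v)$. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_{\mathrm F}$ for the Frobenius norm. The vector $\one_X$ is the indicator of $X$, and $\one_v=\one_{\{v\}}$.

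\subsection{The MPC Model}\label{sec:mpc}

The input is spread over machines that each hold $O(n^\delta)$ words \cite{KSV}. In one round every machine computes locally, and then sends and receives $O(n^\delta)$ words. Sorting, aggregation and broadcast take $O(1)$ rounds \cite{GSZ}. We use the standard graph exponentiation technique (see \cite{GU}) in the following form.

\begin{proposition}\label{prop:local}
Let $F$ be a graph with at most $2nM$ vertices and maximum degree at most $d$, where $2\le d\le\sqrt M$. Suppose each vertex has a state of at most $M^{20}$ words.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $(d+1)^R\le M$, then all radius-$R$ balls, with their states, can be collected in $O(\log L)$ rounds.
\item If each step updates every state from the neighboring states, then $k$ steps can be simulated in $O(\log L+k\log d/L)$ rounds.
\end{enumerate}
The total space is $O(n^{1+\delta})$.
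\end{proposition}

Part (a) doubles the radius in each round. Part (b) collects balls of radius $\Theta(L/\log d)$ once, and then advances by that many steps each time it fetches the current states.

\subsection{Concentration Inequalities}

Besides the Chernoff and Hoeffding bounds, we use the bounded differences inequality. If $f$ is a function of $k$ independent variables and each variable can change $f$ by at most $a$, then $\Pr[f\ge\E f+t]\le\exp(-2t^2/(ka^2))$. We also need the following fact.

\begin{proposition}\label{prop:sample}
Let $F$ keep each edge of $G$ independently with probability $q$. W.h.p., every vertex set $X$ satisfies
\[
\tfrac12q\,e_G(X)-O(L)|X|\;\le\;e_F(X)\;\le\;2q\,e_G(X)+O(L)|X|.
\]
The upper bound also holds if the edges have different probabilities, each at most $q$.
\end{proposition}

\begin{proof}
By the Chernoff bound, a given $X$ fails with probability $n^{-C|X|}$, where $C$ grows with the hidden constant. There are at most $n^k$ sets of size $k$.
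\end{proof}

\subsection{Two Auxiliary Reductions}\label{sec:tools}

The next two lemmas hold in all graphs and are proved in Appendix~\ref{app}. Both respect the space bounds of Theorem~\ref{thm:main}. The first turns low density into low maximum degree.

\begin{lemma}[clean-up]\label{lem:clean}
Let $L^2\le\kappa\le M^{1/10}$ and $\Delta\ge\kappa^8$. Suppose $G$ has maximum degree at most $\Delta$ and density at most $\Delta/\kappa^8$. In $O(\log L)$ rounds we can find a matching whose residual graph has maximum degree at most $2\Delta/\kappa$ w.h.p.
\end{lemma}

\begin{lemma}[slow reduction]\label{lem:slow}
In $O(\log L)$ rounds we can find a matching that w.h.p.\ is maximal if $\Delta\le D_0$, and otherwise lowers the maximum degree by a factor $2^{\Omega(\sqrt L)}$.
\end{lemma}

\section{Roadmap}

Theorem~\ref{thm:main} rests on a much faster reduction, which applies whenever small sets are noticeably sparser than the maximum degree.

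\begin{lemma}[degree reduction]\label{lem:reduce}
Let $G$ have $N\le n$ vertices and maximum degree $\Delta\ge D_0$, and put $D=\lfloor\min(\Delta,M^{1/20})\rfloor$. Suppose every set of at most $N/M$ vertices induces average degree at most $\Delta/D^{2/3}$. Then in $O(\log L)$ rounds we can find a matching whose residual graph has maximum degree $\Delta^{1-\Omega(1/\log^2L)}$ w.h.p.

The procedure respects the space bounds of Theorem~\ref{thm:main}. If the hypothesis on small sets fails, it still returns a matching within the same resources.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemma~\ref{lem:reduce}]
Apply Lemmas~\ref{lem:reduce} and~\ref{lem:slow} alternately, skipping the former when $\Delta<D_0$. After each application, keep the matching and pass to the residual graph.

In every residual graph, sets of at most $N/M\le n/M$ vertices induce average degree at most $\lambda$. While $\Delta\ge\max(\lambda^3,D_0)$ we have $\lambda\le\Delta^{1/3}\le\Delta/D^{2/3}$. So Lemma~\ref{lem:reduce} multiplies $\log\Delta$ by $1-\Omega(1/\log^2L)$, which can happen $O(\log^3L)$ times. After that, $O(1+\log\lambda/\sqrt L)$ applications of Lemma~\ref{lem:slow} finish the matching. Each application takes $O(\log L)$ rounds.
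\end{proof}

The core of Lemma~\ref{lem:reduce} is the following statement. It gives a fractional matching in which almost every vertex either has little slack or sees little slack among its neighbors.

\begin{lemma}[fractional step]\label{lem:frac}
Let $F$ have $N\le n$ vertices and maximum degree at most $D$, where $D_0\le D\le M^{1/20}$. Suppose every set of at most $N/M$ vertices induces average degree at most $\sqrt D/4$. Let $P$ be the adjacency matrix of $F$ divided by $D$, and let $\theta=D^{-\delta/12000}$.

In $O(\log L)$ rounds we can compute a fractional matching $y$ of $F$ with all $y_e\le D^{-1/2}$. W.h.p., its slack vector $x$ satisfies
\[
\bigl|\{v:\ x_v>\theta\ \text{ and }\ (Px)_v>\theta\}\bigr|\le N/M .
\]
\end{lemma}

The procedure for Lemma~\ref{lem:reduce} is as follows.

\begin{algo}\label{alg:main}
\emph{Input:} a graph $G$ as in Lemma~\ref{lem:reduce}.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
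\item \textbf{Sampling.} Form $F$ by keeping each edge with probability $D/(2\Delta)$.
\item \textbf{Fractional step.} Compute $y$ on $F$ by Lemma~\ref{lem:frac}.
\item \textbf{Rounding.} Assign each vertex to one of $Q=\lceil D^{1/8}\rceil$ groups, uniformly and independently. Give each edge $e$ inside a group the weight $(1-D^{-1/8})Qy_e$. Round the groups independently by Theorem~\ref{thm:round} with $K=\lfloor D^{1/4}\rfloor$.
\item \textbf{Clean-up.} Apply Lemma~\ref{lem:clean} to the residual graph of $G$ with $\kappa=2^{T/9}$, where $T$ is the parameter of Theorem~\ref{thm:round}.
\end{enumerate}
\end{algo}

Section~\ref{sec:frac} proves Lemma~\ref{lem:frac}, and Section~\ref{sec:round} proves Theorem~\ref{thm:round}. Section~\ref{sec:together} then analyzes Algorithm~\ref{alg:main}.

\section{Proof of Lemma~\ref{lem:frac}}\label{sec:frac}

Throughout this section $V$ is the vertex set of $F$, and $\xi=\theta^{10}=D^{-\delta/1200}$. The matrix $P$ is symmetric and nonnegative with row sums at most $1$. In particular $\|P\|\le1$.

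\subsection{A Low-Rank Approximation}

Let $k=\lceil2L/\log D\rceil$ and $q_v=P^k\one_v$. We first show that these vectors are spread out.

\begin{claim}\label{cl:spread}
Every vertex $v$ satisfies $N\|q_v\|^2\le M^2$.
\end{claim}

\begin{proof}
Let $f$ be supported on a set $X$ of at most $N/((D+1)M)$ vertices. Then $X$ and its neighbors form a set of at most $N/M$ vertices. Every subgraph on this set has average degree at most $\sqrt D/4$, so its edges can be oriented with out-degree at most $\sqrt D/4$.

Its adjacency matrix is therefore $A+A^{\mathsf T}$, where $A$ has row sums at most $\sqrt D/4$ and column sums at most $D$. The norm of a nonnegative matrix is at most the geometric mean of its largest row sum and its largest column sum. Hence $\|A\|\le D^{3/4}/2$ and $\|Pf\|\le D^{-1/4}\|f\|$.

Now let $p\ge0$ with $\|p\|_1\le1$, and put $h=(D+1)M/N$. At most $1/h$ entries of $p$ exceed $h$, so the bound above applies to them. The other entries form a vector of norm at most $\sqrt h$. Thus
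\[
\|Pp\|\le D^{-1/4}\|p\|+\sqrt h .
\]
Iterating from $p=\one_v$ gives $\|q_v\|\le D^{-k/4}+2\sqrt h\le3\sqrt h$. Finally, $9(D+1)M\le M^2$.
\end{proof}

Choose $\rho=\lceil M^6\rceil$ vertices $s_1,\dots,s_\rho$ uniformly and independently. Let $\Phi$ be the matrix with columns $q_{s_1},\dots,q_{s_\rho}$, and let $\Pi$ be the orthogonal projection onto its column space.

\begin{claim}\label{cl:rank}
W.h.p., $\|(I-\Pi)P\|\le\xi$.
\end{claim}

\begin{proof}
For a uniform vertex $s$, the matrix $Nq_sq_s^{\mathsf T}$ has expectation $P^{2k}$. Its Frobenius norm is at most $M^2$ by Claim~\ref{cl:spread}. Let $W$ be the average of these matrices over $s_1,\dots,s_\rho$. Then $\E\|W-P^{2k}\|_{\mathrm F}\le M^2/\sqrt\rho\le1/M$. Changing one sample changes this norm by at most $2M^2/\rho$. By the bounded differences inequality, $\|W-P^{2k}\|_{\mathrm F}\le M^{-1/2}$ with probability $1-e^{-\Omega(M)}$.

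Let $f$ be a unit vector with $\Pi f=0$. Then $Wf=0$. Jensen's inequality in an eigenbasis of $P$ gives
\[
\|Pf\|^{2k}\le f^{\mathsf T}P^{2k}f=f^{\mathsf T}(P^{2k}-W)f\le M^{-1/2}.
\]
Since $k\le3L/\log D$, we obtain $\|P(I-\Pi)\|\le M^{-1/(4k)}\le D^{-\delta/1200}$. Transposing proves the claim.
\end{proof}

Given $z\in[0,1]^V$, we define a random \emph{estimate} of $Pz$. Draw $\lceil M^{12}\rceil$ fresh uniform vertices $u$, average the vectors $Nz_u\,\Pi P\one_u$, and clip each entry of the average to $[0,1]$.

\begin{claim}\label{cl:estimate}
Assume the bound of Claim~\ref{cl:rank}. Let $z\in[0,1]^V$ be supported on a set $Y$ with $|Y|\ge N/M$. With probability at least $1-M^{-2}$, the estimate $d$ satisfies $\|d-Pz\|\le2\xi\sqrt{|Y|}$.
\end{claim}

\begin{proof}
Each sampled vector has mean $\Pi Pz$ and second moment at most $N\|\Pi P\|_{\mathrm F}^2\le N\rho$. By Markov's inequality, with probability at least $1-M^{-2}$ the squared distance from the average to $\Pi Pz$ is at most $2N/M^4\le\xi^2|Y|$. Also $\|\Pi Pz-Pz\|\le\xi\|z\|\le\xi\sqrt{|Y|}$. Clipping cannot increase the error, because $Pz\in[0,1]^V$.
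\end{proof}

\subsection{Shrinking the Bad Set}

We start from $y=0$ and only ever add weight. A vertex $v$ is \emph{bad} if $x_v>\theta$ and $(Px)_v>\theta$ for the current slack vector $x$. Slacks only decrease, so no vertex ever becomes bad again. Let $J=\lceil\xi^{-1/2}\rceil$. We repeat the following iteration.

\begin{algo}\label{alg:frac}
\emph{Input:} a fractional matching $y$ with slack vector $x$.
\begin{enumerate}[label=(\arabic*),itemsep=2pt]
\item Let $B$ be the set of bad vertices, and let $Y=B\cup\{u:(P\one_B)_u>\theta/2\}$.
\item For $v\in B$, let $c_v=\frac1D\sum_ux_u$, where the sum is over the neighbors $u\notin Y$ of $v$. If $c_v\ge\theta/2$, add weight $x_vx_u/(Dc_v)$ to each edge $uv$ with $u\notin Y$.
\item Let $z^0$ be the resulting slack on $Y$, and zero outside $Y$. For $t=0,\dots,J-1$, let $d^t$ be an estimate of $Pz^t$, and set $z^{t+1}_u=z^t_u(1-d^t_u)$ for all $u$.
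\item For each edge $uv$ let $f_{uv}=\frac1D\sum_{t<J}z^t_uz^t_v$, and let $f(u)$ be the load of $f$ at $u$. If $f_{uv}>0$, add weight $f_{uv}\cdot\min\{1,\,z^0_u/f(u),\,z^0_v/f(v)\}$ to $uv$.
\end{enumerate}
\end{algo}

\begin{claim}\label{cl:feasible}
Whatever the estimates are, $y$ remains a fractional matching, and each edge gains at most $(J+2/\theta)/D$.
\end{claim}

\begin{proof}
In step (2), a vertex $v\in B$ with $c_v\ge\theta/2$ receives exactly $x_v$. A vertex $u\notin Y$ receives at most $x_u\cdot\frac2\theta(P\one_B)_u\le x_u$. In step (4), a vertex $u$ receives at most $z^0_u$. An edge gains at most $2/(\theta D)$ in step (2) and at most $J/D$ in step (4).
\end{proof}

\begin{claim}\label{cl:shrink}
If $\|d^t-Pz^t\|\le2\xi\sqrt{|Y|}$ for all $t<J$, then at most $\theta|B|$ vertices are bad after the iteration.
\end{claim}

\begin{proof}
The entries of $P\one_B$ sum to at most $|B|$, so $|Y|\le3|B|/\theta$. Since $z^t_ud^t_u=z^t_u-z^{t+1}_u$, we have
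\[
f(u)=\sum_{t<J}z^t_u(Pz^t)_u=z^0_u-z^J_u+\varepsilon_u,
\qquad\text{where }\ \varepsilon_u=\sum_{t<J}z^t_u\,(Pz^t-d^t)_u .
\]
The Cauchy--Schwarz inequality gives $\|\varepsilon\|_1\le2J\xi|Y|\le4\sqrt\xi\,|Y|$.

The load $f(u)$ exceeds $z^0_u$ by at most $|\varepsilon_u|$. So the scaling in step (4) removes total edge weight at most $\|\varepsilon\|_1$, and total load at most $2\|\varepsilon\|_1$. Let $x'$ be the final slack on $Y$, extended by zero outside $Y$. It follows that $\|x'-z^J\|_1\le3\|\varepsilon\|_1$.

The vectors $z^t$ decrease with $t$, so
\[
J\langle z^J,Pz^J\rangle\le\sum_uf(u)\le|Y|+\|\varepsilon\|_1 .
\]
For $a,b\in[0,1]^V$ we have $|\langle a,Pa\rangle-\langle b,Pb\rangle|\le2\|a-b\|_1$. Therefore
\[
\langle x',Px'\rangle\le|Y|/J+7\|\varepsilon\|_1\le29\sqrt\xi\,|Y|\le87\,\theta^4|B| .
\]

Consider a vertex $v$ that is still bad. It lies in $B$, and it was not filled in step (2), so $c_v<\theta/2$. Hence $x'_v>\theta$ and $(Px')_v>\theta/2$, and $v$ contributes more than $\theta^2/2$ to $\langle x',Px'\rangle$. There are at most $174\,\theta^2|B|\le\theta|B|$ such vertices.
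\end{proof}

A \emph{run} consists of $R=\lceil\log M/\log(1/\theta)\rceil=O(L/\log D)$ iterations. It uses $RJ\le M$ estimates, and each is drawn independently of the vector it estimates. As long as $|B|>N/M$, Claim~\ref{cl:estimate} applies to each of them. By Claim~\ref{cl:shrink}, a run ends with at most $N/M$ bad vertices with probability at least $1-1/M$.

The bad set never grows, so $O(1)$ consecutive runs succeed w.h.p. By Claim~\ref{cl:feasible}, every edge has final weight $O(R(J+2/\theta)/D)\le D^{-1/2}$.

\subsection{Implementation}

The rows of $\Phi$ and $P\Phi$ come from $k+1$ steps of linear propagation in $F$. Since $k\log D=O(L)$, Proposition~\ref{prop:local} computes them in $O(\log L)$ rounds, and their entries are rationals with $O(L)$ bits. We aggregate the $\rho\times\rho$ matrix $\Phi^{\mathsf T}\Phi$ on one machine, the \emph{leader}.

We have $\Pi=\Phi(\Phi^{\mathsf T}\Phi)^+\Phi^{\mathsf T}$, where $^+$ denotes the pseudoinverse. So before clipping, an estimate has the form $\Phi\beta$ for a coefficient vector $\beta\in\mathbb R^\rho$. The leader can compute $\beta$ from the values $z_u$ and the rows of $P\Phi$ at the sampled vertices $u$. Given $\beta$, any vertex can compute its own entry of the estimate from its row of $\Phi$.

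Once its coefficient vectors are known, step (3) of Algorithm~\ref{alg:frac} needs no communication. The rest of an iteration looks at most $10$ hops away in $F$. We group the iterations into batches of length
\[
R_0=\Bigl\lfloor\frac{\log M}{10\log(D+1)}\Bigr\rfloor\ge1 .
\]
There are $O(R/R_0)=O(1)$ batches, and each is carried out as follows.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Every vertex collects its ball of radius $10R_0$, with the current slacks and the rows of $\Phi$. A ball has at most $M$ vertices.
\item We draw the samples for all estimates of the batch, and send the leader their balls and their rows of $P\Phi$. This is $O(M^{21})$ words.
\item The leader computes the coefficient vectors in order. Given the earlier ones, it can compute the next vector $z^t$ at every sampled vertex from that vertex's ball.
\item The leader broadcasts the coefficient vectors, and every vertex simulates the batch inside its ball.
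\end{enumerate}
A batch takes $O(\log L)$ rounds and $O(n^{1+\delta})$ total space. The linear algebra is exact and uses rationals with $O(M^7)$ bits.

To keep the other numbers short, we round the values $d^t_u$, $z^t_u$ and the added weights down to multiples of $n^{-10}$. This preserves feasibility. It perturbs the bounds in Claim~\ref{cl:shrink} by $O(n^{-5})$, which the last inequality there absorbs. This completes the proof of Lemma~\ref{lem:frac}.

\section{Proof of Theorem~\ref{thm:round}}\label{sec:round}

We first make the weights exactly regular. Take $K+1$ copies of the graph, each with the weights $y$. For every vertex $v$, join its $K+1$ copies by a clique whose edges have weight $x_v/K$. The resulting weight matrix $w$ is symmetric, has zero diagonal, has all row sums equal to $1$, and has entries at most $1/K$. We will find a matching among these vertices and keep only the edges inside the first copy.

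Let $T=\lfloor c\log K/\log^2L\rfloor$ for a small constant $c>0$, and let $I=\lceil\log_{1.1}(8T)\rceil$.

\begin{algo}\label{alg:round}
Each vertex independently draws a \emph{level} in $\{0,1,\dots,T\}$. Level $t\ge1$ has probability $\pi(t)=2^{-t}$, and level $0$ has probability $\pi(0)=2^{-T}$. Vertices of level $0$ stay idle. For $t=1,\dots,T$, perform the following steps.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item \textbf{Inner steps}, for $i=0,\dots,I-1$. Between any two vertices $u,v$ of level $t$, draw $\mathrm{Poisson}(1.1^i\,2^t\,w_{uv})$ parallel edges. Match such an edge if both endpoints are free and neither has another edge of this step to a free vertex.
\item \textbf{Handover step}, if $t<T$. Between any $u$ of level $t$ and $v$ of level $t+1$, draw $\mathrm{Poisson}(2T\,2^{t+1}w_{uv})$ parallel edges. A vertex of level $t+1$ that has exactly one edge of this step to a free vertex offers itself along that edge. Each vertex that receives offers accepts a uniformly random one.
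\end{enumerate}
\end{algo}

The edges do not depend on which vertices are free, so we draw them all at the start. Call the resulting multigraph $H$, with each edge labeled by its step. In step $\sigma$, the number of edges between $u$ of level $a$ and $v$ of level $a'$ is $\mathrm{Poisson}(\mu_\sigma(a,a')w_{uv})$, for a symmetric function $\mu_\sigma$. Since $\sum_{i<I}1.1^i=O(T)$, we have
\begin{equation}\label{eq:rates}
r(a):=\sum_{\sigma,a'}\mu_\sigma(a,a')\pi(a')=O(T),
\qquad
\sum_\sigma\mu_\sigma(a,a')=O(T2^T).
\end{equation}

There are $O(T\log T)$ steps, and each looks at most three hops away. So for some $R=O(T\log T)$, the partner of a vertex is determined by its \emph{$R$-ball} and the random choices among offers. Here the $R$-ball consists of the edges with an endpoint at distance less than $R$, together with the levels of their endpoints.

\paragraph{Implementation.}
Fix the level of a vertex. Its degree in $H$ is then a sum of independent Poisson variables with random means. By \eqref{eq:rates}, each mean is at most $1$, and their expected sum is $O(T)$. The usual moment generating function bound shows that all degrees are $O(L)$ w.h.p. Since $R\log L=O(L)$, Proposition~\ref{prop:local} simulates the algorithm in $O(\log L)$ rounds.

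\subsection{Analysis on a Tree}

Let $\mathcal T$ be the following random tree. The root has a level drawn from $\pi$. Independently for each step $\sigma$ and level $a'$, a node of level $a$ has $\mathrm{Poisson}(\mu_\sigma(a,a')\pi(a'))$ children of level $a'$, joined to it by edges of step $\sigma$. We run the matching rules of Algorithm~\ref{alg:round} on $\mathcal T$.

\begin{claim}\label{cl:tree}
The root of $\mathcal T$ stays free with probability at most $3\cdot2^{-T}$.
\end{claim}

\begin{proof}
Whether a node is free before step $\sigma$ depends only on its component among the edges of earlier steps. Consider the nodes reached from the root along edges of step $\sigma$. Their components among earlier edges are disjoint and, given their levels, independent. Each is distributed like the component of a root of that level. So before step $\sigma$ these nodes are free independently, with a probability that depends only on the level.

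Fix $t\ge1$, and let $\varphi_i$ be the probability that a root of level $t$ is free before inner step $i$ of level $t$. Put $\zeta_i=1.1^i\varphi_i$. In that step a node of level $t$ has $\mathrm{Poisson}(\zeta_i)$ free children. A free root is matched exactly when it has one free child and that child has none. Hence
\[
\zeta_{i+1}=1.1\,\zeta_i\bigl(1-\zeta_ie^{-2\zeta_i}\bigr).
\]
We have $\zeta_0\le1$. If $\zeta_i\le0.9$, then $\zeta_{i+1}\le0.99$. If $0.9\le\zeta_i\le1$, then $\zeta_ie^{-2\zeta_i}\ge e^{-2}$, and again $\zeta_{i+1}\le1$. So $\varphi_I\le1.1^{-I}\le1/(8T)$.

Now let $t<T$, and suppose the root has level $t$ and is free before the handover step. In that step it has $\mathrm{Poisson}(2T)$ children. They have level $t+1$ and have taken part in no earlier step, so they are free. Each has $\mathrm{Poisson}(4T\varphi_I)$ free children in this step, and $4T\varphi_I\le1/2$. So each offers itself to the root independently with probability at least $e^{-1/2}>1/2$. The root stays free with probability at most $e^{-T}\le2^{-T}$.

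Finally, the root has level $0$ or $T$ with probability $2\cdot2^{-T}$.
\end{proof}

\subsection{Comparing the Graph with the Tree}

Fix a vertex $v$ in the first copy, and truncate $\mathcal T$ at depth $R$. Give each node a \emph{location}: the root is at $v$, and each child of a node at $u$ is placed independently at $u'$ with probability $w_{uu'}$.

By \eqref{eq:rates}, the expected size of the truncated tree is $O(T)^R=2^{O(T\log^2T)}$. This is at most $K^{1/10}$ if $c$ is small enough. Let $S=2^TK^{1/10}$. Call a located tree \emph{good} if it has at most $S$ nodes and all its locations are distinct. By Markov's inequality and the bound $w_{uu'}\le1/K$, the located tree fails to be good with probability at most
\begin{equation}\label{eq:good}
2^{-T}+S^2/K=O(2^{-T}).
\end{equation}

\begin{claim}\label{cl:compare}
For every good located tree $\tau$,
\[
\Pr[\text{the $R$-ball of $v$ in $H$ equals }\tau]\ \ge\ (1-2^{-T})\,\Pr[\text{the located tree equals }\tau].
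\]
\end{claim}

\begin{proof}
Identify the nodes of $\tau$ with their locations, and let $a_u$ be the level of $u$. Call a node \emph{inner} if its depth is less than $R$. Define
\[
\Gamma=\prod_{u\in\tau}\pi(a_u)\prod_{uu'\in E(\tau)}\mu_{\sigma(uu')}(a_u,a_{u'})\,w_{uu'},
\]
where $\sigma(uu')$ is the step of the edge $uu'$. In the located tree, the children of a node with given step, level and location have independent Poisson counts. So the located tree equals $\tau$ with probability $\Gamma\exp(-\sum_{u\text{ inner}}r(a_u))$.

In $H$, the ball equals $\tau$ when the nodes have the prescribed levels, the prescribed edges are present, and no other edge touches an inner node. This has probability $\Gamma\cdot\Gamma_{\mathrm{in}}\cdot\Gamma_{\mathrm{out}}$. The factor $\Gamma_{\mathrm{in}}$ collects the terms $e^{-\text{mean}}$ for pairs of nodes of $\tau$. By \eqref{eq:rates},
\[
\Gamma_{\mathrm{in}}\ge\exp\bigl(-O(S^2T2^T/K)\bigr)\ge1-2^{-T}.
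\]
The factor $\Gamma_{\mathrm{out}}$ is the probability that no edge joins an inner node to a vertex outside $\tau$. The outside vertices have independent levels, so Jensen's inequality gives
\[
\Gamma_{\mathrm{out}}=\prod_{u'\notin\tau}\E_{a'\sim\pi}\exp\Bigl(-\sum_{u\text{ inner}}\sum_\sigma\mu_\sigma(a_u,a')w_{uu'}\Bigr)
\ \ge\ \exp\Bigl(-\sum_{u\text{ inner}}r(a_u)\Bigr).
\]
The last step uses that each row of $w$ sums to $1$.
\end{proof}

In the located tree, the matching rules ignore locations. So given that the root is matched, its partner's location is distributed as row $v$ of $w$. The edge to that location lies inside the first copy with probability $y(v)$. By Claim~\ref{cl:tree}, the root is matched inside the first copy with probability at least $(1-3\cdot2^{-T})\,y(v)$.

By \eqref{eq:good} and Claim~\ref{cl:compare}, the same event has probability at least $y(v)-O(2^{-T})$ in $H$. This proves Theorem~\ref{thm:round}.

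\section{Putting Everything Together}\label{sec:together}

We now analyze Algorithm~\ref{alg:main}. W.h.p., the sample $F$ has maximum degree at most $D$. By Proposition~\ref{prop:sample}, its sets of at most $N/M$ vertices induce average degree at most $D^{1/3}+O(L)\le\sqrt D/4$. So Lemma~\ref{lem:frac} applies. Let $y$ be its output and $x$ the slack vector.

The parameter of Theorem~\ref{thm:round} in step (3) is $T=\Theta(\log D/\log^2L)$. In particular $2^T=D^{o(1)}$, so both $\theta$ and $D^{-1/8}$ are at most $2^{-T}$.

\begin{claim}\label{cl:conc}
Let $X$ be a set of at most $D$ vertices, fixed before step (3). W.h.p., at most $\sum_{v\in X}x_v+O(2^{-T}D)$ vertices of $X$ are free after step (3).
\end{claim}

\begin{proof}
For a vertex $v$, sum $Qy_e$ over the edges $e$ from $v$ to its own group. Given the group of $v$, this is a sum of independent terms of size at most $2D^{-3/8}$, with mean $y(v)\le1$. W.h.p.\ it is within $D^{-1/8}$ of its mean. So the weights in step (3) form a fractional matching with entries at most $1/K$, and the load of each vertex $v$ is at least $y(v)-2D^{-1/8}$. Also w.h.p., $X$ has at most $2D/Q$ vertices in each group.

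Condition on such a partition. By Theorem~\ref{thm:round}, each vertex $v$ stays free with probability at most $x_v+O(2^{-T})$. The number of free vertices of $X$ is a sum of $Q$ independent variables in $[0,2D/Q]$. By Hoeffding's inequality, it exceeds its mean by $2^{-T}D$ with probability at most $\exp(-2^{-2T}Q/2)=n^{-\omega(1)}$.
\end{proof}

\begin{claim}\label{cl:density}
W.h.p., after step (3) the residual graph of $G$ has density $O(2^{-T}\Delta)$.
\end{claim}

\begin{proof}
We first bound the density of the residual graph of $F$. Its edges are of three kinds.
\begin{itemize}[itemsep=2pt]
\item \emph{Some endpoint $v$ has $x_v\le\theta$.} Charge the edge to its other endpoint $u$. Apply Claim~\ref{cl:conc} to the neighbors of $u$ with slack at most $\theta$. Their total slack is at most $\theta D$, so $u$ is charged $O(2^{-T}D)$ times.
\item \emph{Some endpoint $u$ has $(Px)_u\le\theta$.} Charge the edge to $u$. The neighbors of $u$ have total slack at most $\theta D$, so Claim~\ref{cl:conc} again bounds the charge by $O(2^{-T}D)$.
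\item \emph{Both endpoints are bad.} There are at most $N/M$ bad vertices, so these edges form a graph of density at most $\sqrt D$.
\end{itemize}
Thus every set $X$ of free vertices has $e_F(X)=O(2^{-T}D)|X|$. Proposition~\ref{prop:sample} holds for all sets at once, so it gives
\[
e_G(X)\le\frac{4\Delta}D\bigl(e_F(X)+O(L)|X|\bigr)=O(2^{-T}\Delta)|X|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Since $D\ge D_0$, the value $\kappa=2^{T/9}$ satisfies $L^2\le\kappa\le M^{1/10}$ and $\kappa^8\le\Delta$. By Claim~\ref{cl:density}, the residual density is at most $\Delta/\kappa^8$. So step (4) leaves maximum degree at most $2\Delta/\kappa$. We have $\log D=\Omega(\log\Delta)$, and hence $\log\kappa=\Omega(\log\Delta/\log^2L)$.

Each step takes $O(\log L)$ rounds. The graph $F$ has at most $nD$ edges, so step (3) uses total space $O(nD^2+n^{1+\delta})$. The resource bounds and the validity of the matching do not use the hypothesis on small sets.
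\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
For (b), apply Proposition~\ref{prop:sample} to the complete graph with $q=M/n$. It shows that w.h.p.\ every set of at most $n/M$ vertices induces average degree $O(L)$. So every subgraph has $\lambda=O(L)$.

For (a), the same proposition shows that w.h.p.\ every set of $k$ vertices induces average degree between $pk/2-O(L)$ and $2pk+O(L)$. Consider any residual graph, with $N$ vertices and maximum degree $\Delta\ge D_0$. The lower bound gives $pN=O(\Delta)$. So its sets of at most $N/M$ vertices induce average degree $O(\Delta/M+L)\le\Delta/D^{2/3}$. Thus Lemma~\ref{lem:reduce} applies until $\Delta<D_0$, and then Lemma~\ref{lem:slow} finishes the matching.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
Let $D=\lfloor\min(d,M^{1/20})\rfloor$, and keep each edge with probability $D/d$. W.h.p.\ all degrees are $D\pm D^{3/4}$. Weight $1/(D+D^{3/4})$ on every sampled edge then gives a fractional matching with all loads at least $1-2D^{-1/4}$. Apply Theorem~\ref{thm:round} with $K=D$.
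\end{proof}

\appendix

\section{Proofs of the Auxiliary Reductions}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
Initially every vertex is \emph{active}, and matched vertices are removed from the graph as we go. We repeat the following two steps. Each uses a fresh sample of the edges with probability $p=\kappa^2/\Delta$.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item An active vertex with fewer than $\kappa$ sampled edges becomes inactive for good.
\item An inactive vertex with exactly one sampled edge to an active vertex offers itself along that edge. Every active vertex that receives offers accepts one.
\end{enumerate}
Since $\kappa\ge L^2$, w.h.p.\ a vertex has degree at most $2\Delta/\kappa$ when it becomes inactive, and degree at least $\Delta/(2\kappa)$ if it stays active in step (1). So it suffices to show that the active set becomes empty.

Let $A$ be the active set in step (2). Let $Y$ consist of $A$ and all vertices with more than $\Delta/\kappa^4$ neighbors in $A$. Then $|Y|\le2\kappa^4|A|$, so $Y$ spans at most $2|A|\Delta/\kappa^4$ edges. Hence at most $16|A|/\kappa^3$ vertices of $A$ have $\Delta/(4\kappa)$ or more neighbors in $Y$.

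Every other vertex $v\in A$ has at least $\Delta/(4\kappa)$ neighbors outside $Y$. Each of them offers itself to $v$ with probability at least $p(1-p\Delta/\kappa^4)\ge p/2$. These events depend on disjoint sets of edges, so $v$ is matched with probability at least $1-e^{-\kappa/8}$.

Thus w.h.p.\ each repetition divides $|A|$ by at least $\kappa^2$, and $O(L/\log\kappa)$ repetitions suffice. We draw all the samples in advance. Their union has maximum degree $O(L\kappa^2)\le\kappa^3$ w.h.p., so Proposition~\ref{prop:local} simulates the process in $O(\log L)$ rounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slow}]
Barenboim, Elkin, Pettie and Schneider \cite{BEPS} give a randomized distributed algorithm that computes a maximal matching w.h.p.\ in $O(\log\Delta+\log^4L)$ rounds. Suppose $\Delta\le D_0$. If $c_0$ is small enough, balls of this radius have at most $M$ vertices. We collect them by Proposition~\ref{prop:local} and simulate the algorithm.

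If $\Delta>D_0$, keep each edge with probability $D_0/(2\Delta)$. W.h.p.\ the sample has maximum degree at most $D_0$, and we compute a maximal matching of it as above. No sampled edge joins two free vertices. By Proposition~\ref{prop:sample}, the residual graph therefore has density $O(L\Delta/D_0)$. Now apply Lemma~\ref{lem:clean} with $\kappa=D_0^{1/9}$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABS} S. Arora, B. Barak and D. Steurer. Subexponential algorithms for unique games and related problems. \emph{J. ACM}, 2015.
\bibitem{ABGS} A. Azarmehr, S. Behnezhad, A. Ghafari and M. Sudan. Lower bounds for non-adaptive local computation algorithms. arXiv:2505.00915, 2025.
\bibitem{BKLO} B. Barber, D. K\"uhn, A. Lo and D. Osthus. Edge-decompositions of graphs with high minimum degree. \emph{Advances in Mathematics}, 2016.
\bibitem{BEPS} L. Barenboim, M. Elkin, S. Pettie and J. Schneider. The locality of distributed symmetry breaking. \emph{J. ACM}, 2016.
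\bibitem{BBD} S. Behnezhad, S. Brandt, M. Derakhshan, M. Fischer, M. Hajiaghayi, R. Karp and J. Uitto. Massively parallel computation of matching and MIS in sparse graphs. \emph{PODC}, 2019.
\bibitem{BHH} S. Behnezhad, M. Hajiaghayi and D. Harris. Exponentially faster massively parallel maximal matching. \emph{FOCS}, 2019; \emph{J. ACM}, 2023.
\bibitem{CLM} A. Czumaj, J. {\L}\k{a}cki, A. M\k{a}dry, S. Mitrovi\'c, K. Onak and P. Sankowski. Round compression for parallel matching algorithms. \emph{STOC}, 2018.
\bibitem{GGJ} M. Ghaffari, C. Grunau and C. Jin. Improved MPC algorithms for MIS, matching, and coloring on trees and beyond. \emph{DISC}, 2020.
\bibitem{GU} M. Ghaffari and J. Uitto. Sparsifying distributed algorithms with ramifications in massively parallel computation and centralized local computation. \emph{SODA}, 2019.
\bibitem{GSZ} M. Goodrich, N. Sitchinava and Q. Zhang. Sorting, searching, and simulation in the MapReduce framework. \emph{ISAAC}, 2011.
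\bibitem{HMT} N. Halko, P.-G. Martinsson and J. Tropp. Finding structure with randomness. \emph{SIAM Review}, 2011.
\bibitem{KSV} H. Karloff, S. Suri and S. Vassilvitskii. A model of computation for MapReduce. \emph{SODA}, 2010.
\bibitem{KPSW} S. Khoury, M. Purohit, A. Schild and J. Wang. On the randomized locality of matching problems in regular graphs. \emph{DISC}, 2025.
\bibitem{LMSV} S. Lattanzi, B. Moseley, S. Suri and S. Vassilvitskii. Filtering: a method for solving graph problems in MapReduce. \emph{SPAA}, 2011.
\bibitem{MPS} S. Mitrovi\'c, T. Pan and W.-H. Sheu. Fixed-threshold peeling in sublinear MPC: round-approximation tradeoffs and applications. arXiv:2608.10135, 2026.
\bibitem{Onak} K. Onak. Round compression for parallel graph algorithms in strongly sublinear space. arXiv:1807.08745, 2018.
\bibitem{Rodl} V. R\"odl. On a packing and covering problem. \emph{European Journal of Combinatorics}, 1985.
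\end{thebibliography}

\end{document}
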